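\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{bigthm}{Theorem}

\def\a{\alpha}
\def\b{\beta}

\title[Jacobi heat kernel]
{A short proof of the sharp bounds for the Jacobi heat kernel
via comparison with the Bessel kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp two-sided estimates for the Jacobi heat kernel
due to Nowak, Sj\"ogren and Szarek. All parameters $\a,\b>-1$ are treated at once,
and no product formula is needed. The proof consists of one comparison with the explicit
Bessel heat kernel and one application of the semigroup property.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}

For $\a,\b>-1$, let $P_n^{\a,\b}$ be the Jacobi polynomials and let $h_n^{\a,\b}$ be their
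squared $L^2$ norms with respect to the measure $(1-x)^{\a}(1+x)^{\b}\,dx$ on $[-1,1]$.
We study the Jacobi heat kernel
\begin{equation} \label{ker}
G_t^{\a,\b}(x,y) := \sum_{n=0}^{\infty} e^{-tn(n+\a+\b+1)}
  \frac{P_n^{\a,\b}(x)P_n^{\a,\b}(y)}{h_n^{\a,\b}},
  \qquad x,y\in[-1,1], \quad t>0.
\end{equation}
Estimates of this kernel lead to estimates of the heat kernels on compact rank-one symmetric
spaces, balls and simplices, see \cite{NSS2}. For small $t$, however, its size is hidden
by cancellations in the series.

Our purpose is to determine this size by a short and direct argument. Put
$$
Z_t^{\a,\b}(\theta,\varphi) := \big[t+\theta\varphi\big]^{-\a-1/2}\,
  \big[t+(\pi-\theta)(\pi-\varphi)\big]^{-\b-1/2}\,
  \frac{1}{\sqrt t}\exp\bigg(-\frac{(\theta-\varphi)^2}{4t}\bigg).
$$
The result to be proved is the main theorem of Nowak, Sj\"ogren and Szarek \cite{NSS3}.

\begin{bigthm} \label{thm:main}
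For any $\a,\b>-1$ and $T>0$ there is a constant $C=C(\a,\b,T)>1$ such that
$$
C^{-1}Z_t^{\a,\b}(\theta,\varphi) \le G_t^{\a,\b}(\cos\theta,\cos\varphi)
  \le C Z_t^{\a,\b}(\theta,\varphi), \qquad \theta,\varphi\in[0,\pi], \quad 0<t\le T.
$$
\end{bigthm}

Upper and lower bounds with two different constants in the exponent were found in \cite{CKP}
and, for $\a,\b\ge-1/2$, in \cite{NoSj}. Theorem \ref{thm:main} was then reached in three stages.
Spheres were treated in \cite{NSS1}. The range $\a,\b\ge-1/2$ was covered in \cite{NSS2},
with the aid of the Dijksma-Koornwinder product formula \cite{DK} and a comparison between
kernels with different parameters. The remaining range was deduced from this in \cite{NSS3},
by an analytic continuation of the product formula which leads to five cases for $(\a,\b)$.
Nowak, Plewa and Szarek \cite{NPS} have since unified and streamlined these stages.
Their proof still rests on estimates for odd-dimensional spheres and on the extended
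product formula. It gives explicit control of the constant $C$, which we do not attempt.

The present proof uses none of these results and makes no distinction between values of $\a$ and $\b$.
Away from $\theta=\pi$, the Jacobi operator is conjugate to a Bessel operator plus a bounded
potential. We cut off the Bessel heat kernel close to $\pi$, and a differential inequality
shows that the outcome is comparable with the Jacobi heat kernel up to an exponentially small
additive error (Proposition \ref{prop:comp}). By the symmetries of the kernel, this settles
the theorem unless $\theta$ and $\varphi$ are near opposite endpoints. In that case it
still gives a rough upper bound. The rough bound is enough to localize the semigroup
identity to the middle of the interval, where only a Gaussian integral is left to estimate.
The only facts we quote are textbook properties of $P_n^{\a,\b}$ and of the Bessel function $I_{\a}$.

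These ideas have precedents. Nowak and Roncal \cite{NR} used a bounded perturbation in the
opposite direction, to transfer bounds from the Jacobi to the Fourier-Bessel setting.
Plewa \cite[Section 4.1]{Pl} obtained sharp short-time bounds for the \emph{non-compact}
Jacobi heat kernel, with $\a\ge\b\ge-1/2$ and $\a>-1/2$, by the conjugation used here and
a comparison with the Bessel kernel; in that setting there is no second singular endpoint.
Ma{\l}ecki, Serafin and Zorawik \cite{MSZ} proved the sharp lower bound for the Fourier-Bessel
heat kernel by joining estimates near the two endpoints through the semigroup identity.
Cut-off parametrices are standard on manifolds, and the passage to distant points by
integration around midpoints goes back to Molchanov \cite{Mo}; see also \cite{Lu}.
What we add is a way of combining these devices that gives both bounds of
Theorem \ref{thm:main}, up to both endpoints, with no prior estimate of the kernel other than
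its non-negativity.

Section \ref{sec:pre} collects the basic properties of the two heat kernels.
They are compared in Section \ref{sec:comp}, and Theorem \ref{thm:main} is deduced in
Section \ref{sec:proof}.

\section{Preliminaries} \label{sec:pre}

We fix $\a,\b>-1$ and usually drop them from the notation. The relation $X\lesssim Y$ means
that $X\le CY$ with a constant $C$ independent of the time and space variables, and
$X\simeq Y$ stands for $X\lesssim Y\lesssim X$. Differential operators act in the variable $\theta$
unless indicated otherwise.

\subsection*{The Jacobi heat kernel}
Write $K_t(\theta,\varphi):=G_t^{\a,\b}(\cos\theta,\cos\varphi)$. The substitution $x=\cos\theta$
turns the orthogonality measure into the finite measure $d\mu=w(\theta)\,d\theta$ on $[0,\pi]$, where
$$
w(\theta) := 2^{\a+\b+1}\Big(\sin\frac{\theta}2\Big)^{2\a+1}\Big(\cos\frac{\theta}2\Big)^{2\b+1}.
$$
By the Jacobi differential equation \cite[(4.2.1)]{Sz}, $P_n^{\a,\b}(\cos\theta)$ is an
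eigenfunction of
$$
Lu := \frac{(wu')'}{w} = u''+\frac{w'}{w}\,u'
$$
with eigenvalue $-n(n+\a+\b+1)$.

Both $1/h_n^{\a,\b}$ and $\max_{[-1,1]}|P_n^{\a,\b}|$ grow at most polynomially in $n$, see
\cite[(4.3.3) and Theorem 7.32.1]{Sz}. So for each $t>0$ the series \eqref{ker} converges
uniformly and $K_t$ is continuous. Orthogonality gives
\begin{equation} \label{semi}
\int_0^{\pi}K_t(\theta,\psi)\,d\mu(\psi)=1, \qquad
K_{t+s}(\theta,\varphi)=\int_0^{\pi}K_t(\theta,\psi)K_s(\psi,\varphi)\,d\mu(\psi).
\end{equation}
Since $P_n^{\a,\b}(-x)=(-1)^nP_n^{\b,\a}(x)$, we have the symmetries
\begin{equation} \label{sym}
K_t^{\a,\b}(\theta,\varphi)=K_t^{\a,\b}(\varphi,\theta)=K_t^{\b,\a}(\pi-\theta,\pi-\varphi),
\end{equation}
which $Z_t^{\a,\b}$ shares.

By a \emph{test function} we mean a non-negative polynomial in $\cos\theta$.
In view of the Weierstrass theorem, a function $g\in C[0,\pi]$ is non-negative as soon as
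$\int gf\,d\mu\ge0$ for all test functions $f$. Given a test function $f$, let
$$
S_tf(\theta) := \int_0^{\pi}K_t(\theta,\psi)f(\psi)\,d\mu(\psi), \qquad S_0f:=f.
$$
This is a finite linear combination of the functions $e^{-tn(n+\a+\b+1)}P_n^{\a,\b}(\cos\theta)$.
Hence it is smooth in $(t,\theta)\in[0,\infty)\times\mathbb{R}$, even about $\theta=0$ and
$\theta=\pi$, and satisfies $\partial_tS_tf=LS_tf$.

The following fact is classical, see \cite{KM}. We include the usual minimum principle argument.

\begin{lemma} \label{lem:pos}
The kernel $K_t$ is non-negative.
\end{lemma}

\begin{proof}
Take a test function $f$ and $\eta,\tau>0$, and set $v(t,\theta)=S_tf(\theta)+\eta t$.
Suppose that the minimum of $v$ over $[0,\tau]\times[0,\pi]$ is attained at a point with $t>0$.
There $\partial_tv\le0$, $\partial_{\theta}v=0$ and $\partial_{\theta}^2v\ge0$; by evenness
this is true also if $\theta\in\{0,\pi\}$. At this point $Lv$ equals $\partial_\theta^2v$
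multiplied by $2\a+2$, $1$ or $2\b+2$, according as $\theta=0$, $0<\theta<\pi$ or $\theta=\pi$.
Thus $\eta=(\partial_t-L)v\le0$, a contradiction. So $v\ge\min f\ge0$, and letting $\eta\to0$
we get $S_tf\ge0$. As $f$ and $\tau$ are arbitrary, the lemma follows.
\end{proof}

\subsection*{The Bessel heat kernel}
Let
$$
E(z) := z^{-\a}I_{\a}(z)=\sum_{k=0}^{\infty}\frac{z^{2k}}{2^{2k+\a}\,k!\,\Gamma(k+\a+1)}.
$$
This function is smooth, even and positive on $\mathbb{R}$. We need the standard formulas
(see \cite[Sections 5.7 and 5.11]{Le})
$$
E''+\frac{2\a+1}{z}E'=E, \qquad E'(z)=z^{-\a}I_{\a+1}(z), \qquad
\lim_{z\to\infty}\sqrt{2\pi z}\,e^{-z}I_{\nu}(z)=1 \quad (\nu>-1).
$$
They imply that $E(z)\simeq(1+z)^{-\a-1/2}e^z$ and $|E'(z)|\lesssim E(z)$ for $z\ge0$.
The Bessel operator and its heat kernel are
$$
L_0u := u''+\frac{2\a+1}{\theta}\,u', \qquad
B_t(\theta,\varphi) := (2t)^{-\a-1}\exp\bigg(-\frac{\theta^2+\varphi^2}{4t}\bigg)
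  E\Big(\frac{\theta\varphi}{2t}\Big).
$$
The next lemma lists well-known properties of this kernel.

\begin{lemma} \label{lem:bes}
One has $\partial_tB_t=L_0B_t$ and, uniformly in $\theta,\varphi\in[0,\pi]$ and $t>0$,
\begin{equation} \label{Bsize}
B_t(\theta,\varphi)\simeq\big[t+\theta\varphi\big]^{-\a-1/2}\frac1{\sqrt t}
  \exp\bigg(-\frac{(\theta-\varphi)^2}{4t}\bigg), \qquad
|\partial_{\theta}B_t(\theta,\varphi)|\lesssim\frac{B_t(\theta,\varphi)}{t}.
\end{equation}
For each $\varphi\in(0,\pi)$, the measures $B_t(\theta,\varphi)\,\theta^{2\a+1}d\theta$ on
$[0,\pi]$ converge weakly to the unit point mass at $\varphi$ as $t\to0^+$.
\end{lemma}

\begin{proof}
With $z=\theta\varphi/(2t)$, the differential equation for $E$ shows that
$\partial_tB_t/B_t$ and $L_0B_t/B_t$ are both equal to
$$
-\frac{\a+1}{t}+\frac{\theta^2+\varphi^2}{4t^2}-\frac{zE'(z)}{tE(z)}.
$$
The bounds \eqref{Bsize} follow from those for $E$ and $E'$. Finally, let $t\to0^+$.
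By \eqref{Bsize}, $B_t(\theta,\varphi)\to0$ uniformly in $\theta\in[0,\varphi/2]$.
Uniformly in $\theta\in[\varphi/2,\pi]$, the asymptotics of $I_{\a}$ give
$$
B_t(\theta,\varphi)\,\theta^{2\a+1}=\big(1+o(1)\big)\Big(\frac{\theta}{\varphi}\Big)^{\a+1/2}
  \frac{1}{\sqrt{4\pi t}}\exp\bigg(-\frac{(\theta-\varphi)^2}{4t}\bigg),
$$
and the Gaussian kernel is an approximate identity.
\end{proof}

For $0<t\le1$, the square brackets in $Z_t$ and in \eqref{Bsize} lie between $t$ and $1+\pi^2$.
So there is an $N=N(\a,\b)>0$ such that
\begin{equation} \label{rough}
t^{N}e^{-(\theta-\varphi)^2/(4t)}\lesssim X\lesssim t^{-N}e^{-(\theta-\varphi)^2/(4t)},
\qquad \theta,\varphi\in[0,\pi], \quad 0<t\le1,
\end{equation}
both for $X=Z_t(\theta,\varphi)$ and for $X=B_t(\theta,\varphi)$.

\section{Comparison with the Bessel kernel} \label{sec:comp}

We factor the weight as $w(\theta)=\theta^{2\a+1}m(\theta)^2$, where
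$$
m(\theta) := 2^{(\a+\b+1)/2}\Big(\frac{\sin(\theta/2)}{\theta}\Big)^{\a+1/2}
  \Big(\cos\frac{\theta}2\Big)^{\b+1/2}
$$
is smooth, even and positive in $(-\pi,\pi)$. Then $Lu=L_0u+2(m'/m)u'$, and the product rule gives
\begin{equation} \label{conj}
L_0(mu)=m\,(Lu+Vu), \qquad \textrm{where} \quad V:=\frac{L_0m}{m}.
\end{equation}
Since $m'(0)=0$, the potential $V$ is continuous in $[0,\pi)$.

Fix $r\in(\pi/2,\pi)$ and a smooth function $\chi\colon[0,\pi]\to[0,1]$ which equals $1$
in a neighborhood of $[0,r]$ and vanishes in a neighborhood of $\pi$.
For $\theta\in[0,\pi]$ and $\varphi\in[0,\pi/2]$ define
$$
U_t(\theta,\varphi) := \frac{\chi(\theta)B_t(\theta,\varphi)}{m(\theta)m(\varphi)}, \qquad
\varepsilon_t(\varphi) := \exp\bigg(-\frac{(r-\varphi)^2}{4t}\bigg),
$$
with the understanding that $U_t(\pi,\varphi)=0$.

\begin{proposition} \label{prop:comp}
Uniformly in $\theta\in[0,\pi]$, $\varphi\in[0,\pi/2]$ and $0<t\le1$,
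$$
K_t(\theta,\varphi)+\varepsilon_t(\varphi)\simeq U_t(\theta,\varphi)+\varepsilon_t(\varphi).
$$
\end{proposition}

\begin{proof}
By continuity we may assume that $\varphi>0$. We fix $\varphi$ and $t$, and suppress $\varphi$ in
$B_s$, $U_s$ and $\varepsilon_s$. From \eqref{conj} and the equation $\partial_sB_s=L_0B_s$ we get
$$
(\partial_s-L)U_s=VU_s-\frac{2\chi'\,\partial_{\theta}B_s+B_s\,L_0\chi}{m(\theta)m(\varphi)}.
$$
Here $V$ is bounded on the support of $\chi$. The last term vanishes outside an interval
$[r+\eta,\pi-\eta]$, with $\eta>0$ depending only on $\chi$. In this interval
$(\theta-\varphi)^2\ge(r-\varphi)^2+\eta^2$. Hence, by \eqref{Bsize} and \eqref{rough},
the modulus of that term is at most a constant times
$s^{-N-1}e^{-\eta^2/(4s)}\varepsilon_s\lesssim\varepsilon_s\le\varepsilon_t$ for $0<s\le t$. Thus
\begin{equation} \label{defect}
\big|(\partial_s-L)U_s\big|\le A\,(U_s+\varepsilon_t), \qquad 0<s\le t,
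\end{equation}
with a constant $A$ depending only on $\a$, $\b$, $r$ and $\chi$.

Now let $f$ be a test function, and consider
$$
F(s) := \int_0^{\pi}(U_s+\varepsilon_t)\,S_{t-s}f\,d\mu, \qquad 0<s\le t.
$$
The contribution of $\varepsilon_t$ does not depend on $s$, because of \eqref{semi}. Therefore
$$
F'(s)=\int_0^{\pi}\big(\partial_sU_s\cdot S_{t-s}f-U_s\cdot LS_{t-s}f\big)\,d\mu
     =\int_0^{\pi}(\partial_s-L)U_s\cdot S_{t-s}f\,d\mu.
$$
The two integrations by parts produce no boundary terms. Indeed, $U_s$ vanishes near $\pi$.
Near $0$, both $U_s$ and $S_{t-s}f$ are smooth and even, so $w\,\partial_\theta U_s$ and
$w\,\partial_\theta S_{t-s}f$ are $\mathcal{O}(\theta^{2\a+2})$ and tend to $0$ with $\theta$.

Since $S_{t-s}f\ge0$ by Lemma \ref{lem:pos}, the bound \eqref{defect} gives $|F'|\le AF$.
Consequently,
$$
e^{-A}F(t)\le F(s)\le e^{A}F(t), \qquad 0<s\le t.
$$
Let $s\to0^+$. Then $S_{t-s}f\to S_tf$ uniformly, and by Lemma \ref{lem:bes} the positive measures
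$$
U_s\,d\mu=\frac{\chi(\theta)m(\theta)}{m(\varphi)}\,B_s(\theta,\varphi)\,\theta^{2\a+1}d\theta
$$
converge weakly to the unit point mass at $\varphi$. So
$$
\lim_{s\to0^+}F(s)=S_tf(\varphi)+\varepsilon_t\int_0^{\pi}f\,d\mu
  =\int_0^{\pi}\big(K_t(\cdot,\varphi)+\varepsilon_t\big)f\,d\mu,
$$
whereas $F(t)=\int_0^{\pi}(U_t+\varepsilon_t)f\,d\mu$. The test function being arbitrary,
we conclude that
\[
e^{-A}(U_t+\varepsilon_t)\le K_t(\cdot,\varphi)+\varepsilon_t\le e^{A}(U_t+\varepsilon_t)
\qquad \textrm{in } [0,\pi]. \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}} \label{sec:proof}

We set $\delta=\pi/10$ and use Proposition \ref{prop:comp} with $r=\pi-\delta/4$.
Let $d=|\theta-\varphi|$.

The assertions of Steps 1 and 2 are invariant under the symmetries \eqref{sym}, and the arguments
apply to $(\b,\a)$ as well as to $(\a,\b)$. In these two steps we may therefore assume that
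$\varphi\le\theta$ and $\theta+\varphi\le\pi$. Then
\begin{equation} \label{pos}
\varphi\le\frac{\pi-d}{2}\le\frac{\pi}2 \qquad \textrm{and} \qquad \theta\le\frac{\pi+d}{2}.
\end{equation}

\subsection*{STEP 1: The sharp bounds for $d\le\pi-\delta$}
We claim that there is a $t_0=t_0(\a,\b)\in(0,1/2]$ such that
\begin{equation} \label{step1}
K_t(\theta,\varphi)\simeq Z_t(\theta,\varphi), \qquad |\theta-\varphi|\le\pi-\delta, \quad 0<t\le t_0.
\end{equation}
By \eqref{pos} we have $\theta\le\pi-\delta/2=r-\delta/4$. Hence $\chi(\theta)=1$, and for $t\le1$
the quantities $m(\theta)$, $m(\varphi)$ and $t+(\pi-\theta)(\pi-\varphi)$ are all comparable with $1$.
So \eqref{Bsize} shows that $U_t(\theta,\varphi)\simeq Z_t(\theta,\varphi)$.
Further, $r-\varphi\ge d+\delta/4$, and \eqref{rough} gives
$$
\frac{\varepsilon_t(\varphi)}{Z_t(\theta,\varphi)}\lesssim t^{-N}\exp\bigg(-\frac{\delta^2}{64t}\bigg).
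$$
The right-hand side tends to $0$ with $t$. For small $t$ the terms $\varepsilon_t(\varphi)$ in
Proposition \ref{prop:comp} can thus be absorbed, and \eqref{step1} follows.

\subsection*{STEP 2: A rough upper bound for $d\ge\pi-2\delta$}
Now \eqref{pos} gives $\varphi\le\delta$, so both $d$ and $r-\varphi$ are at least
$\pi-2\delta=4\pi/5$. Since $U_t\lesssim B_t$, Proposition \ref{prop:comp} and \eqref{rough} imply
\begin{equation} \label{step2}
K_t(\theta,\varphi)\lesssim t^{-N}\exp\bigg(-\frac{4\pi^2}{25t}\bigg)
  \lesssim\exp\bigg(-\frac{\pi^2}{7t}\bigg),
\qquad |\theta-\varphi|\ge\pi-2\delta, \quad 0<t\le1.
\end{equation}

\subsection*{STEP 3: The sharp bounds for $d>\pi-\delta$}
Assuming as we may that $\varphi\le\theta$, we have $\varphi<\delta$ and $\theta>\pi-\delta$.
For $0<t\le t_0$ we use \eqref{semi} to write
$$
K_{2t}(\theta,\varphi)=\bigg(\int_0^{\delta}+\int_{\delta}^{\pi-\delta}+\int_{\pi-\delta}^{\pi}\bigg)
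  K_t(\theta,\psi)K_t(\psi,\varphi)\,d\mu(\psi)=:J_1+J_2+J_3.
$$

In $J_1$ the bound \eqref{step2} applies to the first factor, and in $J_3$ to the second.
The other factor is non-negative, with integral at most $1$. Together with \eqref{rough}, this gives
$$
0\le J_1+J_3\lesssim\exp\bigg(-\frac{\pi^2}{7t}\bigg)
  \lesssim t^{N}\exp\bigg(-\frac{\pi^2}{8t}\bigg)\lesssim Z_{2t}(\theta,\varphi).
$$

In $J_2$ the point $\psi$ is within distance $\pi-\delta$ of every point of $[0,\pi]$,
so \eqref{step1} applies to both factors. Moreover, each of $\psi$, $\pi-\psi$, $\theta$,
$\pi-\varphi$ and $w(\psi)$ is comparable with $1$. It follows that
\begin{align*}
K_t(\theta,\psi) & \simeq\big[t+(\pi-\theta)(\pi-\varphi)\big]^{-\b-1/2}\,
  \frac1{\sqrt t}\exp\bigg(-\frac{(\theta-\psi)^2}{4t}\bigg), \\
K_t(\psi,\varphi) & \simeq\big[t+\theta\varphi\big]^{-\a-1/2}\,
  \frac1{\sqrt t}\exp\bigg(-\frac{(\psi-\varphi)^2}{4t}\bigg).
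\end{align*}
With $\sigma=(\theta+\varphi)/2$ one has
$(\theta-\psi)^2+(\psi-\varphi)^2=\frac12(\theta-\varphi)^2+2(\psi-\sigma)^2$. Therefore
$$
J_2\simeq Z_{2t}(\theta,\varphi)\,\frac1{\sqrt t}\int_{\delta}^{\pi-\delta}
  \exp\bigg(-\frac{(\psi-\sigma)^2}{2t}\bigg)\,d\psi\simeq Z_{2t}(\theta,\varphi).
$$
The last relation holds because $|\sigma-\pi/2|\le\delta/2$, so that the interval of integration
contains $[\sigma-1,\sigma+1]$. Adding up, we obtain
$K_{2t}(\theta,\varphi)\simeq Z_{2t}(\theta,\varphi)$ for $0<t\le t_0$.

\subsection*{STEP 4: The remaining times}
By Steps 1 and 3, $K_t\simeq Z_t$ in all of $[0,\pi]^2$ for $0<t\le t_0$.
In particular, $K_{t_0}\simeq1$. For $t>t_0$, Lemma \ref{lem:pos} and \eqref{semi} show that
$K_t(\theta,\varphi)$ is the average of $K_{t_0}(\cdot,\varphi)$ with respect to the probability
measure $K_{t-t_0}(\theta,\cdot)\,d\mu$. Hence $K_t\simeq1$ uniformly in $t\ge t_0$.
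Also $Z_t\simeq1$ for $t_0\le t\le T$, with constants depending on $\a$, $\b$ and $T$.
Thus $K_t\simeq Z_t$ for all $0<t\le T$, which is the assertion of Theorem \ref{thm:main}.
\qed

\end{document}
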